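# The circle-invariant Thomas–Yau theorem by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotay and Oliveira proved the Thomas–Yau conjecture for circle-invariant, almost calibrated Lagrangians in ALE and ALF Gibbons–Hawking spaces. Their proof uses blow-up analysis and a classification of ancient solutions. We give a short proof that uses neither. One explicit two-point barrier, applied twice, controls the flow at the fixed points of the circle action. A curvature bound uniform in time, and exponential convergence, then follow from the ordinary maximum principle.

## 1. Introduction

### The theorem

Fix distinct points $p_1,\dots,p_n\in\mathbb R^3$, called *centres*, and a constant $m\ge0$. Put
$$r_i=|\cdot-p_i|,\qquad \phi=m+\sum_i\frac1{2r_i}.$$
The Gibbons–Hawking space $X$ is a complete hyperkähler 4-manifold, ALE if $m=0$ and ALF if $m>0$. It carries a circle action with generator $\xi$ and proper quotient map $\mu:X\to\mathbb R^3$. The action has one fixed point over each centre and is free elsewhere. On the free part,
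$$g=\phi^{-1}\eta^2+\phi\,|d\mu|^2,\qquad \omega_i=\eta\wedge d\mu_i+\phi\,d\mu_j\wedge d\mu_k,\qquad d\eta=-*d\phi .$$
Here $\eta$ is a connection form with $\eta(\xi)=1$, the triple $(i,j,k)$ is cyclic, and $*$ is the Euclidean Hodge star. After rotating $\mathbb R^3$, the chosen Calabi–Yau structure is $\omega=\omega_3$, $\Omega=\omega_1+i\omega_2$. We write $J$ for its complex structure.

Lagrangians are closed, connected and oriented. A *grading* of $L$ is a function $\theta$ with $\Omega|_L=e^{i\theta}\mathrm{vol}_L$. A graded Lagrangian is *almost calibrated* if $\max\theta-\min\theta<\pi$. Its *phase* $\tau(L)$ is then the argument of $\int_L\Omega$ that lies in $[\min\theta,\max\theta]$.

An almost calibrated $L$ is *flow stable* if, whenever it is Hamiltonian isotopic to a graded connect sum $L_1\#L_2$ of almost calibrated Lagrangians, at least one of the following holds:

- **(a)** $\tau(L_1)$ and $\tau(L_2)$ do not both lie in the open interval $(\min_L\theta,\max_L\theta)$;
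- **(b)** $\mathrm{Area}(L)\le\big|\int_{L_1}\Omega\big|+\big|\int_{L_2}\Omega\big|$.

Lotay and Oliveira require strict inequality in (b). We allow equality, as Thomas and Yau do, so our hypothesis is implied by theirs.

**Theorem** (Lotay–Oliveira [LO1, Theorem 1.2]). *Let $L\subset X$ be an embedded, circle-invariant, almost calibrated, flow stable Lagrangian. Then the mean curvature flow starting at $L$ exists for all time. It converges smoothly, and exponentially fast, to an embedded circle-invariant special Lagrangian sphere $\Sigma$. This sphere is isotopic to $L$ by a circle-invariant Hamiltonian, and it is the only special Lagrangian in its homology class.*

The paper [LO1] also treats Thomas's conjecture (its Theorem 1.1), a separate statement about isotopy classes of plane arcs. We neither use nor reprove that statement. The existence and uniqueness of $\Sigma$ are proved here directly.

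### Earlier proofs

Thomas and Yau [TY, Theorem 7.6] proved a version for a modified flow in a metric that is not Ricci-flat, under a stronger bound on the angle.

Lotay and Oliveira [LO1] reduce the true flow to a flow of plane arcs, which degenerates at the endpoints. They rescale at a hypothetical singularity, exclude Type I singularities using [W], and then treat three blow-up regimes. The interior regime uses the singularity theory of curve shortening flow. One of the two endpoint regimes uses the classification of ancient Lagrangian flows by Lambert, Lotay and Schulze [LLS]. For convergence as $t\to\infty$ they refer to [TY]. Their sequel [LO2] also covers unstable Lagrangians, again by blow-up analysis, and draws on [LSS].

Lee and Tsai [LT] apply barriers to the graphical form of the flow. Their result concerns a different, semistable situation, with concave arcs that are $C^2$-close to a segment. I know of no earlier proof of the Theorem that avoids blow-up analysis.

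### What is new

The new ingredient is the two-point estimate of Lemma 3. It yields
$$|A|\le|H|+C$$
with $C$ independent of time, where $A$ is the second fundamental form and $H$ the mean curvature. Given this inequality, bounding $|H|$ takes a few lines. This replaces the whole singularity analysis and treats finite and infinite time together. The proof uses no monotonicity formula, no $\varepsilon$-regularity theorem, no Harnack inequality and no classification theorem.

Several ideas are borrowed. The reduction to arcs is due to [TY, LO1], and versions of the formulas in Section 3 appear in [LO1, LT]; we derive all that we use. Doubling the space variable is Kruzhkov's method [Kr] (see also [AC]). Estimating $u/x$ at a boundary follows Krylov [Ky]. The test function in Section 6 is a variant of a device of Ecker and Huisken [EH].

## 2. Standard facts

We use the following general facts.

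**(F1) Mean curvature flow** (see [Sm2]). A closed surface in $X$ has a unique smooth flow $F_t$, with $\partial_tF=H$, on a maximal interval $[0,T)$. Suppose the flow stays in a compact set. The evolution equation of $H$ and Kato's inequality give
$$(\partial_t-\Delta)|H|\le(|A|^2+C)\,|H|\qquad\text{where }H\ne0 .$$
If moreover $|A|$ is bounded on $[0,T)$, then $T=\infty$ and each $|\nabla^jA|$ is bounded uniformly in time.

**(F2) Lagrangian flow** ([Sm1], [TY, §2]). A graded Lagrangian remains one under the flow, with $H=J\nabla\theta$ and $\partial_t\theta=\Delta\theta$.

**(F3) Isotopies.** A smooth isotopy of embedded Lagrangian spheres is Hamiltonian, because $H^1(S^2)=0$. If the spheres are circle-invariant, averaging makes the Hamiltonian invariant.

**(F4) Connect sums** ([TY, §6]; see [P] and [Se, §16] for surgery and thimbles). Let a smooth embedded arc in a plane $\{\mu_3=\text{const}\}$ pass through a centre $p$. Near $\mu^{-1}(p)$, the preimages $L_1,L_2$ of its two halves are smooth Lagrangians meeting transversely. Pushing the arc off $p$, to one side or the other, gives the two connect sums $L_1\#L_2$ and $L_2\#L_1$.

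We recall the reason for (F4). The function $\mu_1+i\mu_2$ is holomorphic with a nondegenerate critical point over $p$, and $L_1,L_2$ are its Lefschetz thimbles. In an equivariant Darboux chart, $L_1=\mathbb R^2$, $L_2=i\mathbb R^2$, and the circle acts as $SO(2)$. The preimage of the plane is $\{ze: z\in\mathbb C,\ e\in S^1\subset\mathbb R^2\}$. Its orbit space has coordinate $z^2$, in which the arc is the real axis. The two surgery handles are obtained by letting $z$ round the corner of the first or the second quadrant. Then $z^2$ passes above or below $0$.

From now on $L$ is as in the Theorem. Constants $C,c>0$ may depend on $X$ and $L$, but **never on $t$**.

## 3. Reduction to a graph

Away from the fixed points, an invariant surface lies over a curve $\gamma\subset\mathbb R^3$. Let $s$ be Euclidean arclength on $\gamma$. The area form of the surface is $\eta\wedge ds$, and $\omega_i$ restricts to $\gamma_i'\,\eta\wedge ds$. So the surface is Lagrangian exactly when $\mu_3$ is constant on $\gamma$. In that case
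$$e^{i\theta}=\gamma_1'+i\gamma_2',\qquad \mathrm{Area}=2\pi\,\mathrm{Length}(\gamma),\qquad \int\Omega=2\pi\int_\gamma(d\mu_1+i\,d\mu_2).\tag{1}$$
Thus $\theta$ is the tangent angle of $\gamma$. Its gradient $\nabla\theta$ is the horizontal lift of $\phi^{-1}\theta'\gamma'$, so $H=J\nabla\theta$ is the horizontal lift of $\phi^{-1}\gamma''$.

Rotating the $(\mu_1,\mu_2)$-plane shifts all gradings by a constant and does not affect flow stability. We may therefore assume $|\theta|\le\Theta$ on $L$, with $0<\Theta<\pi/2$. By (F2) and the maximum principle, this bound persists. Put $M=\tan\Theta$.

The circle acts on $L$, freely away from finitely many points. So $L$ is either a torus with a free action or a sphere rotating about two poles. The torus is impossible, since $\mu_1$ increases strictly along $\gamma$. After relabelling, translating and rescaling, the poles lie over $p_1=(0,0,0)$ and $p_2=(1,h,0)$.

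By uniqueness, the immersions $F_t$ are equivariant. They therefore keep the poles fixed. They send no other point to a fixed point, because the generator of the action on $L$ is nonzero there and $dF_t$ is injective. Hence $\mu\circ F_t$ traces an arc $\gamma_t$ from $p_1$ to $p_2$ in the plane $\mu_3=0$, and its interior contains no centre.

Since $|\theta|\le\Theta$, this arc is the graph of a function $u(\cdot,t)$ of $x=\mu_1\in[0,1]$. In particular $F_t$ is an embedding onto $L_t=\mu^{-1}(\gamma_t)$. The function $u$ is continuous, and smooth for $0<x<1$. It satisfies
$$u_t=\frac{u_{xx}}{\phi\,(1+u_x^2)},\qquad |u_x|\le M,\qquad u(0,t)=0,\quad u(1,t)=h,\tag{2}$$
$$|H|=\frac{|u_{xx}|}{\phi^{1/2}(1+u_x^2)^{3/2}},\tag{3}$$
where $\phi$ is evaluated at $(x,u,0)$. As $|u|\le M$, the flow stays in a compact subset of $X$.

Write $\operatorname{grad}^\perp$ for the part of the Euclidean gradient in $\mathbb R^3$ that is orthogonal to $\gamma_t$.

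**Lemma 1.** *Away from the poles,*
$$|A|\le|H|+\sqrt2\,\sum_i r_i^{-1/2}\,|\operatorname{grad}^\perp r_i| .$$

*Proof.* Complete $\gamma'$ to an oriented orthonormal basis of $\mathbb R^3$. Let $\phi_1,\phi_2,\phi_3$ be the derivatives of $\phi$ in these directions. Let $e_1,e_2,e_3$ be the corresponding unit horizontal vectors, and put $e_0=\phi^{1/2}\xi$. Then $e_0,e_1$ span the tangent plane.

The one-form dual to $\xi$ is $\xi^\flat=\phi^{-1}\eta$, so
$$d\xi^\flat=\phi^{-2}\sum_{\rm cyclic}\phi_i\,(e^0\wedge e^i-e^j\wedge e^k).$$
Since $\xi$ is a Killing field tangent to $L_t$, we have $\langle A(Y,e_0),\nu\rangle=\frac12\phi^{1/2}d\xi^\flat(Y,\nu)$ for tangent $Y$ and normal $\nu$. Therefore
$$|A(e_0,e_0)|=|A(e_1,e_0)|=\tfrac12\phi^{-3/2}|\operatorname{grad}^\perp\phi| .$$
Also $A(e_1,e_1)=H-A(e_0,e_0)$. The triangle inequality gives $|A|\le|H|+\phi^{-3/2}|\operatorname{grad}^\perp\phi|$. Finally, use
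$$|\operatorname{grad}^\perp\phi|\le\sum_i\frac{|\operatorname{grad}^\perp r_i|}{2r_i^2}$$
and $\phi^{-1}\le2r_i$ for each $i$. ∎

We now bound the sum in Lemma 1. Section 4 handles the terms $i\ge3$, and Section 5 handles $i=1,2$.

## 4. The arc stays away from the other centres

This is the only place where flow stability is used.

**Lemma 2.** *There is $\delta>0$ such that $r_i\ge\delta$ on $\gamma_t$ for all $i\ge3$ and all $t\in[0,T)$.*

*Proof.* If $\theta$ is constant on $L$, the flow is static and the claim is clear. Otherwise fix $t_0\in(0,T)$. By the strong maximum principle, for $t\ge t_0$ the angle takes values in a fixed compact interval
$$I\subset(\min\nolimits_L\theta,\ \max\nolimits_L\theta).$$
For such $t$ we also have $\mathrm{Area}(L_t)\le\mathrm{Area}(L_{t_0})<\mathrm{Area}(L)$.

Suppose that points $q_j\in\gamma_{t_j}$ converge to a centre $p\ne p_1,p_2$. The arcs with $t\le t_0$ fill a compact set that misses $p$, so $t_j\ge t_0$ for large $j$. By the mean value theorem, the chords $p_1q_j$ and $q_jp_2$ have angles in $I$. Their total length is at most $\mathrm{Length}(\gamma_{t_0})$. Identifying the plane with $\mathbb C$ and passing to the limit, we get
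$$\arg(p-p_1),\ \arg(p_2-p)\in I,\qquad 2\pi\big(|p-p_1|+|p_2-p|\big)<\mathrm{Area}(L).\tag{4}$$
In particular $p=(x_*,u_*)$ with $0<x_*<1$. The numbers $\epsilon_j=u_*-u(x_*,t_j)$ are nonzero, and they tend to $0$ because $|u_x|\le M$.

Choose a smooth bump function $\chi$ supported near $x_*$, with $\chi(x_*)=1$. Consider the graphs of
$$u(\cdot,t_j)+\sigma\epsilon_j\chi,\qquad 0\le\sigma\le1 .$$
If the support of $\chi$ is small and $j$ is large, these graphs differ from $\gamma_{t_j}$ only inside a disc about $p$ that contains no other centre. For $\sigma<1$ they miss $p$. By (F3), their preimages are then Hamiltonian isotopic to $L_{t_j}$, and hence to $L$.

For $\sigma=1$ the graph passes through $p$, and its two halves lift to Lagrangian spheres $L_1,L_2$. By (F4), $L$ is Hamiltonian isotopic to their connect sum in one of the two orders. Grade all these graphs by their tangent angle in $(-\pi/2,\pi/2)$. Then the connect sum is graded, and $L_1,L_2$ are almost calibrated.

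By (1), $\int_{L_1}\Omega=2\pi(p-p_1)$ and $\int_{L_2}\Omega=2\pi(p_2-p)$. So (4) says that both (a) and (b) fail, whichever the order of the summands. This contradicts flow stability. ∎

## 5. The estimate at the endpoints

Let $v=u/x$ be the slope of the chord from $p_1$. Then $|v|\le M$, $r_1=x\sqrt{1+v^2}$, and
$$|\operatorname{grad}^\perp r_1|=\frac{|xu_x-u|}{r_1\sqrt{1+u_x^2}}\le|u_x-v| .\tag{5}$$
To bound the term $i=1$ in Lemma 1, we must show that $|u_x-v|\le C\sqrt x$.

Work on $0<x\le\frac12$. Since $u_{xx}=xv_{xx}+2v_x$, equation (2) becomes
$$v_t=a\,D_xv,\qquad D_x=x\,\partial_x^2+2\,\partial_x,\qquad a=\frac1{x\phi\,(1+u_x^2)} .\tag{6}$$
By Lemma 2, $0\le\phi-\frac1{2r_1}\le C$ on this part of the arc. Hence
$$\frac1a=\frac{1+u_x^2}{2\sqrt{1+v^2}}+E,\qquad 0\le E\le Cx .\tag{7}$$
In particular $\lambda\le a\le\Lambda$ for positive constants $\lambda,\Lambda$ independent of $t$.

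Note that $D_x\,x^q=q(q+1)x^{q-1}$, so $D_x$ annihilates $1/x$.

**Lemma 3 (two-point estimate).** *Let $\varepsilon,b\in(0,\frac12]$. Suppose that*
$$a(y,t)\ge\varepsilon\,a(x,t)\qquad\text{for }0<y\le x\le b,\ \ 0\le t<T .$$
*Then there is a constant $K$ such that, for the same $x,y,t$,*
$$|v(x,t)-v(y,t)|\le K\,W(x,y),\qquad\text{where } W(x,y)=x^{\varepsilon-1}(x-y).$$
*Consequently $|u_x-v|\le Kx^{\varepsilon}$ for $0<x\le b$.*

*Proof.* We first choose $K$ so that the two-point inequality holds at $t=0$ and at $x=b$.

At $t=0$ the mean curvature is bounded, so (3) gives $|u_{xx}|\le Cx^{-1/2}$. Since
$$x^2v_x=xu_x-u=\int_0^x z\,u_{xx}(z,0)\,dz,$$
we get $|v_x|\le Cx^{-1/2}$. Thus
$$|v(x,0)-v(y,0)|\le C(\sqrt x-\sqrt y)\le Cx^{-1/2}(x-y)\le CW .$$

At $x=b$ we have, at every time,
$$b\,|v(b)-v(y)|=|u(b)-u(y)-(b-y)v(y)|\le2M(b-y).$$
So a suitable $K$ exists.

Now consider the operator
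$$P=\partial_t-a(x,t)D_x-a(y,t)D_y .$$
By (6), it annihilates $v(x,t)-v(y,t)$. For $0<y\le x$ we compute
$$D_xW=\varepsilon x^{\varepsilon-1}\Big(1+\varepsilon+(1-\varepsilon)\frac yx\Big)\le2\varepsilon x^{\varepsilon-1},\qquad D_yW=-2x^{\varepsilon-1}.$$
The hypothesis therefore gives
$$PW\ge2x^{\varepsilon-1}\big(a(y,t)-\varepsilon a(x,t)\big)\ge0 .$$

Fix $\sigma>0$, $T'<T$ and a sign. On the region $0<y\le x\le b$, $0\le t\le T'$, put
$$Z=\pm\big(v(x,t)-v(y,t)\big)-KW-\sigma\Big(t+\frac1y\Big).$$
Then $PZ\le-\sigma<0$. Moreover $Z\le0$ where $t=0$, where $x=b$, where $x=y$, and where $y\le\sigma/(2M)$.

If $Z$ were positive somewhere, it would therefore attain a positive maximum at a point with $0<y<x<b$ and $t>0$. At that point $Z_t\ge0$, $Z_x=Z_y=0$ and $Z_{xx},Z_{yy}\le0$. This gives $PZ\ge0$, a contradiction. Hence $Z\le0$. Let $\sigma\to0$ and $T'\to T$.

For the last claim, divide by $x-y$, let $y\to x$, and use $u_x-v=xv_x$. ∎

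**Proposition 4.** *On $L_t$ we have $|A|\le|H|+C$, for all $t\in[0,T)$.*

*Proof.* First apply Lemma 3 with $b=\frac12$ and $\varepsilon=\varepsilon_0:=\min\{\frac12,\lambda/\Lambda\}$. Suppressing $t$, we obtain for $0<y\le x\le\frac12$
$$|v(x)-v(y)|\le Kx^{\varepsilon_0},\qquad |u_x(x)-u_x(y)|\le3Kx^{\varepsilon_0}.$$
By (7) and the bounds $|u_x|,|v|\le M$, it follows that
$$\Big|\frac1{a(x)}-\frac1{a(y)}\Big|\le Cx^{\varepsilon_0}.$$
Since $a\le\Lambda$, there is $b>0$, independent of $t$, such that $a(y)\ge\frac12a(x)$ for $0<y\le x\le b$.

Now apply Lemma 3 again, with this $b$ and $\varepsilon=\frac12$. It gives
$$|u_x-v|\le C\sqrt x$$
for $x\le b$. The same bound holds for $b\le x<1$, because $|u_x-v|\le2M$.

By (5) and $r_1\ge x$, the term $i=1$ in Lemma 1 is bounded. The half-turn $(x,u)\mapsto(1-x,h-u)$ exchanges the endpoints and preserves the form of (2), so the term $i=2$ is bounded too. The remaining terms are bounded by Lemma 2. This proves the inequality away from the poles, and it extends to them by continuity. ∎

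## 6. Long-time existence

Choose $k>1$ with $k\Theta<\pi/2$, and put $f=\cos k\theta$. Then $0<\cos k\Theta\le f\le1$. By (F2),
$$(\partial_t-\Delta)f=k^2|H|^2f .$$

Let $Q=|H|/f$ and fix $T'<T$. Suppose the maximum of $Q$ on $L\times[0,T']$ is positive and is attained at a time $t>0$. At that point $\nabla Q=0$ and $(\partial_t-\Delta)Q\ge0$. Hence
$$(\partial_t-\Delta)|H|\ge Q\,(\partial_t-\Delta)f=k^2|H|^3 .$$
Comparing with (F1) and Proposition 4, we find that at this point
$$k^2|H|^2\le(|H|+C)^2+C .$$
Since $k>1$, this bounds $|H|$ there, and so bounds the maximum of $Q$ independently of $T'$. If instead the maximum is attained at $t=0$, it is bounded by the initial data.

Thus $|H|$ is bounded on $[0,T)$, and by Proposition 4 so is $|A|$. By (F1),
$$T=\infty,\qquad \sup_{t\ge0}\,\sup_{L_t}|\nabla^jA|<\infty\quad\text{for every }j\ge0.\tag{8}$$

## 7. Convergence and uniqueness

**The arcs converge.** Put $w=u-hx$. By Lemma 2 and the inequalities $r_1\ge x$, $r_2\ge1-x$, we have $\phi\le C/(x(1-x))$ on $\gamma_t$. So (2) reads
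$$w_t=\alpha\,w_{xx},\qquad \alpha\ge c\,x(1-x).$$
The function $4Me^{-ct}x(1-x)$ is a strict supersolution of this linear equation on $0<x<1$. It dominates $|w|$ at $t=0$, since $|w_x|\le2M$ and $w$ vanishes at both endpoints. The maximum principle gives
$$|w|\le4Me^{-ct}x(1-x).$$

**The angle converges.** By (3) and (8), $|w_{xx}|\le C(x(1-x))^{-1/2}$. So $w_x$ is $\frac12$-Hölder in $x$, uniformly in $t$. By the mean value theorem, every subinterval of $[0,1]$ of length $\rho$ contains a point where $|w_x|\le2\sup|w|/\rho$. Hence
$$|w_x|\le Ce^{-ct}/\rho+C\sqrt\rho\qquad\text{for all }\rho\in(0,1].$$
Take $\rho=e^{-2ct/3}$ and put $\tau=\arctan h$. Since $\theta=\arctan u_x$, we get $|\theta-\tau|\le Ce^{-ct/3}$.

**The surfaces converge smoothly.** Every tensor $S$ on a closed Riemannian surface satisfies
$$\|\nabla S\|_\infty^2\le8\,\|S\|_\infty\|\nabla^2S\|_\infty .$$
This is Landau's inequality $\|\psi'\|_\infty^2\le4\|\psi\|_\infty\|\psi''\|_\infty$, applied along geodesics. By (8) and $H=J\nabla\theta$, all derivatives of $\theta$ are uniformly bounded. Induction starting from $S=\theta-\tau$ shows that each of them decays exponentially.

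Hence $\partial_tF=H$ decays exponentially with all its covariant derivatives. The same holds for $\partial_tg_t=-2\langle H,A\rangle$, where $g_t$ is the induced metric. Integrating in time, $g_t$ converges smoothly to a metric, and $F_t$ converges to an immersion $F_\infty$, exponentially fast in every $C^j$.

The limit $F_\infty$ is equivariant and Lagrangian, with constant angle $\tau$. By the argument of Section 3, it is an embedding onto the special Lagrangian sphere
$$\Sigma=\mu^{-1}\big([p_1,p_2]\big).$$

**The isotopy class.** For large $t$, the sphere $L_t$ is the graph of an invariant closed one-form in an equivariant Weinstein neighbourhood of $\Sigma$. Follow the flow up to such a time, then scale this form to zero. This is an isotopy from $L$ to $\Sigma$ through embedded invariant Lagrangian spheres. By (F3), it is generated by an invariant Hamiltonian.

**Uniqueness.** This is the usual intersection argument. Let $\Sigma'$ be a special Lagrangian homologous to $\Sigma$. Then $\int_{\Sigma'}\Omega=\int_\Sigma\Omega$, so both surfaces are calibrated by
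$$\mathrm{Re}(e^{-i\tau}\Omega)=\cos\tau\,\omega_1+\sin\tau\,\omega_2 .$$
This is a Kähler form in the hyperkähler family, so $\Sigma$ and $\Sigma'$ are complex curves for the same complex structure. Distinct irreducible complex curves have nonnegative intersection number. But $\Sigma$ is a Lagrangian sphere, so $\Sigma\cdot\Sigma'=\Sigma\cdot\Sigma=-2$. Hence $\Sigma'=\Sigma$.

This completes the proof of the Theorem. ∎
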